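# Run the k-th largest: minimizing the time to a k-out-of-n decision

Claude

*Autonomous unpublished manuscript*

**Abstract.** We run $n$ independent diffusions on $[0,1]$, sharing time between them, until we know whether at least $k$ are absorbed at $1$. Jacka, Warren and Windridge proved that for three identically distributed diffusions and $k=2$, "run the middle" stochastically minimizes the decision time. They conjectured that "run the $k$-th largest" does so for all $n$ and $k$. We prove this conjecture. We also treat diffusions with different laws, for which they had no conjecture. We describe all strategies that minimize the mean or discounted decision time, and we give a necessary and sufficient condition on the coefficients for a stochastic minimum to exist from every starting point.

## 1. Introduction

### The model

Fix $1\le k\le n$. Let $X_1,\dots,X_n$ be independent diffusions on $[0,1]$ with
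$$dX_i=\sigma_i(X_i)\,dB_i ,$$
absorbed at the time $\zeta_i$ when they first reach $\{0,1\}$. Each $\sigma_i:[0,1]\to(0,\infty)$ is continuous, so $\zeta_i$ is integrable. As in [8], we work in natural scale; an integrable drift can be removed by a change of scale. We write $P_x$ for the law with starting point $x\in[0,1]^n$.

Let $\mathcal F_i$ be the augmented filtration of $X_i$. For $\eta\in\mathbb R_+^n$ put
$$|\eta|=\sum_i\eta_i,\qquad X(\eta)=(X_i(\eta_i))_{i\le n},\qquad \mathcal F(\eta)=\bigvee_i\mathcal F_i(\eta_i).$$
Inequalities, maxima and upper limits of vectors are taken coordinatewise. A random vector $S\in\mathbb R_+^n$ is a *stopping point* if $\{S\le\eta\}\in\mathcal F(\eta)$ for all $\eta$. Following [8, 10], a *strategy* is a nondecreasing family $(C(t))_{t\ge0}$ of stopping points with $|C(t)|=t$. We write $X^C(t)=X(C(t))$.

Put $k^+=k$ and $k^-=n-k+1$. Let $D^+$ be the set of points with at least $k^+$ coordinates equal to $1$, and $D^-$ the set of points with at least $k^-$ coordinates equal to $0$. With $D=D^+\cup D^-$, the *decision time* is
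$$\tau^C=\inf\{t:X^C(t)\in D\}.$$
The two *verdicts* $A^\pm=\{X(\zeta)\in D^\pm\}$ are complementary events that do not depend on the strategy. A strategy is *stochastically minimal* if it minimizes $P_x(\tau^C>t)$ for every $t$.

### Previous results

Jacka, Warren and Windridge [8, Theorem 1.1] proved that running the middle diffusion is stochastically minimal when $n=3$, $k=2$ and the $\sigma_i$ are equal. This includes $n=2$, by starting one diffusion at an endpoint. In [8, Section 6] they conjectured the extension to all majority and veto rules, that is, to all $n$ and $k$. For unequal coefficients they reported an implicit equation for the switching boundary when $n=2$, and had no conjecture in general.

Gross [6] studied the expected cost for simple random walks. For $k=1$ and all $n$ he showed, with a proof sketch, that running the largest walk is optimal. I know of no earlier proof of the conjecture of [8].

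Two neighbouring problems have been solved.

- If each bit is revealed by a single costly test, the expected cost is minimized by testing a bit that is among the $k^+$ best for certifying one verdict and among the $k^-$ best for certifying the other [1, 2]. See [5, Appendix B] for an explanation.
- For finite Markov chains, an index policy minimizes the expected cost of bringing one chain [3], or a basis of a matroid [7], to a target. These results come from Gittins index theory [9–12], which also applies to our discounted problem when $k\in\{1,n\}$.

### New results

**Theorem 1 (the conjecture of [8]).** *Suppose $\sigma_1=\dots=\sigma_n$. For every $k$ and $x$ there is a strategy $C^*$ such that, almost surely, for each $i$ and $dC_i^*$-almost every $t<\tau^{C^*}$, the value $X_i^{C^*}(t)$ equals the $k$-th largest coordinate of $X^{C^*}(t)$. It is almost surely unique up to its decision time. For every strategy $C$, every $t\ge0$ and both signs,*
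$$P_x(\tau^{C^*}>t,\ A^\pm)\le P_x(\tau^C>t,\ A^\pm).\tag{1}$$
*In particular $C^*$ is stochastically minimal. Any strategy with the same mean decision time agrees with $C^*$ up to the decision time.*

For unequal coefficients we use two indices. Fix a discount rate $r\ge0$ and let $\Phi_r(t)=\int_0^te^{-rs}ds$. Let $\psi_i$ solve
$$\tfrac12\sigma_i^2\psi_i''=r\psi_i,\qquad \psi_i(1)=0,\quad\psi_i'(1)=-1,$$
and define
$$I_i^+(y)=\int_y^1\frac{2\psi_i(z)}{\sigma_i^2(z)}\,dz\quad(0<y\le1),\qquad I_i^+(0)=\infty .$$
Let $I_i^-(y)$ be the index $I^+$ of the diffusion $1-X_i$, evaluated at $1-y$. A small value of $I_i^\pm$ means that $X_i$ is a good candidate for certifying $A^\pm$.

Call $i$ *eligible* at $x$ if $0<x_i<1$ and
$$\#\{j:I_j^\pm(x_j)<I_i^\pm(x_i)\}<k^\pm\quad\text{for both signs}.$$
A strategy *follows the $r$-rule* if, almost surely, each $i$ is eligible at $X^C(t)$ for $dC_i$-almost every $t<\tau^C$.

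Let $M_i^\pm=\sup_{s\ge0}I_i^\pm(X_i(s))$, and let $\Lambda^\pm$ be the $k^\pm$-th smallest of $M_1^\pm,\dots,M_n^\pm$. Then $A^\pm=\{\Lambda^\pm<\infty\}$. Define a random vector $T$ by
$$T_i=\zeta_i\wedge\inf\{s\ge0:I_i^\pm(X_i(s))>\Lambda^\pm\}\quad\text{on }A^\pm,$$
and put
$$f_i^\pm(x)=E_x\big[e^{-r|T|};\ T_i=0,\ A^\pm\big].$$

**Theorem 2 (arbitrary coefficients).** *Fix $r\ge0$ and $x\in[0,1]^n$.*

**(a)** *The following properties of a strategy $C$ are equivalent, and strategies with these properties exist:*

1. *$C$ minimizes $E_x\Phi_r(\tau^C)$;*
2. *$C$ follows the $r$-rule;*
3. *almost surely $\tau^C<\infty$ and $C(\tau^C)=T$.*

**(b)** *For every strategy $C$ (with $E_x\tau^C<\infty$ if $r=0$) and both signs,*
$$E_x\big[\Phi_r(\tau^C)-\Phi_r(|T|);\,A^\pm\big]=E_x\sum_i\int_0^{\tau^C}e^{-rs}f_i^\pm(X^C(s))\,dC_i(s).\tag{2}$$

The rescaled processes $(1-X_i)/\sigma_i(1)$ and $X_i/\sigma_i(0)$ have diffusion coefficients
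$$\hat\sigma_i^+(v)=\frac{\sigma_i(1-\sigma_i(1)v)}{\sigma_i(1)},\qquad \hat\sigma_i^-(v)=\frac{\sigma_i(\sigma_i(0)v)}{\sigma_i(0)} .$$
Call the diffusions *similar at $1$* if any two of the $\hat\sigma_i^+$ agree wherever both are defined. Define *similar at $0$* in the same way, using the $\hat\sigma_i^-$.

**Theorem 3 (when a stochastic minimum exists).** *The following are equivalent.*

1. *For every $x$, some strategy $C^*$ satisfies (1) for all $C$, all $t$ and both signs.*
2. *For every $x$, some strategy is stochastically minimal.*
3. *There is $r>0$ such that, for every $x\in(0,1)^n$, some strategy minimizes both $E_x\tau^C$ and $E_x\Phi_r(\tau^C)$.*
4. *The diffusions are similar at $1$ if $k<n$, and similar at $0$ if $k>1$.*

*In that case the $r$-rule does not depend on $r$, and every strategy following it satisfies (1).*

For example, Brownian motions with arbitrary unequal volatilities admit a stochastically minimal strategy for all $n$, $k$ and $x$. For $n=2$, $\sigma_1\equiv1$ and $\sigma_2(y)=1+y$, there are starting points from which none exists.

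### Method and credit

For $n=3$, the authors of [8] found the equation $(r-\mathcal L_i)V=rf_i$ for the value function, where $\mathcal L_i$ is the generator of $X_i$. They identified solving its general analogue as the obstacle to their conjecture. We solve it separately for each verdict, through the product identity (8) below. That identity is in the spirit of Whittle's formula for bandits [12].

Treating the verdicts separately and intersecting two rankings is the idea of [1, 2]. Using the running extremum of an index is standard in bandit theory [10, 11]. Stochastic minimality is obtained by inverting the Laplace transform in (2), so no regularity theory for parabolic equations is needed.

Besides standard facts on one-dimensional diffusions, we use two results on multiparameter processes. Here $\mathbf 1=(1,\dots,1)$.

- **(F1)** $\bigcap_{\delta>0}\mathcal F(\eta+\delta\mathbf 1)=\mathcal F(\eta)$. See [8, Section 1.3 and Appendix].
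- **(F2)** If $Z$ is a continuous $(\mathcal F(\eta))$-martingale and $C$ is a strategy, then $Z(C(t))$ is a local martingale in the filtration
$$\mathcal F^C(t)=\{F:F\cap\{C(t)\le\eta\}\in\mathcal F(\eta)\text{ for all }\eta\}.$$
See [4, Proposition 4.3], restated in [8, Appendix].

## 2. Preliminaries

The reflection $y\mapsto1-y$ exchanges the two signs. We therefore treat the sign $+$, and omit it from $I_i$, $M_i$ and $\Lambda$.

The function $\psi_i$ is positive on $[0,1)$, decreasing and convex, and it is strictly convex if $r>0$. On $(0,1]$ the index $I_i$ is $C^1$ and strictly decreasing, with
$$-\psi_i'=1+rI_i,\qquad I_i(1)=0,\qquad \bar\lambda_i:=I_i(0+)<\infty .$$
Put $y_i(\lambda)=I_i^{-1}(\lambda)$ for $0<\lambda<\bar\lambda_i$, and $y_i(\lambda)=0$ for $\lambda\ge\bar\lambda_i$. For $0\le\lambda<\infty$ let
$$H_i(\lambda)=\zeta_i\wedge\inf\{s\ge0:I_i(X_i(s))>\lambda\}.$$

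A diffusion started at an interior point goes below it immediately. Hence, for $0<\lambda<\infty$,
$$P_x(M_i\le\lambda)=\frac{(x_i-y_i(\lambda))^+}{1-y_i(\lambda)}.\tag{3}$$
This is continuous in $\lambda$, and positive exactly when $I_i(x_i)<\lambda$. In particular, those $M_i$ that lie in $(0,\infty)$ are almost surely distinct.

For $J\subseteq[n]=\{1,\dots,n\}$, let $\Lambda^J$ be the $k$-th smallest of $(M_j)_{j\in J}$, with $\Lambda^J=\infty$ if $J$ has fewer than $k$ elements. When $\Lambda^J<\infty$, put $R^J=\sum_{j\in J}H_j(\Lambda^J)$. Thus $|T|=R^{[n]}$ on $A^+$.

**Lemma 4.** *Let $r\ge0$ and $J=[n]\setminus\{i\}$. If $0<x_i<1$, then almost surely*
$$A^+\cap\{T_i=0\}=\{\Lambda^J\le I_i(x_i)\},$$
*and $|T|=R^J$ on this event. For every $x$, the sum $f_i^+(x)+f_i^-(x)$ vanishes if and only if $i$ is eligible at $x$.*

*Proof.* Let $0<x_i<1$. Almost surely $M_i>I_i(x_i)$, and $H_i(\lambda)=0$ exactly when $\lambda\le I_i(x_i)$. So the event on the left is $\{\Lambda\le I_i(x_i)\}$. Deleting $M_i$ changes neither this event nor the value of $\Lambda$ on it. This proves the first statement.

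By (3) and independence, the event has positive probability exactly when at least $k$ indices $j$ satisfy $I_j(x_j)<I_i(x_i)$. Together with the reflected statement, this proves the last claim for $0<x_i<1$. If $x_i\in\{0,1\}$, then $i$ is ineligible and $T_i=0$, so $f_i^+(x)+f_i^-(x)=E_xe^{-r|T|}>0$. ∎

For the rest of this section and all of Section 3, let $r>0$. A dot denotes differentiation in $\lambda$. For $0<\lambda<\infty$ define
$$a_i(x_i,\lambda)=E_x[e^{-rH_i(\lambda)};M_i\le\lambda],\qquad b_i(x_i,\lambda)=E_x[e^{-rH_i(\lambda)};M_i>\lambda],$$
and
$$u_{i,\lambda}=b_i(\cdot,\lambda)+(1+r\lambda)\,a_i(\cdot,\lambda).$$
The next lemma concerns one diffusion, so we omit $i$ and take $x\in[0,1]$.

**Lemma 5.** *The functions $a$ and $b$ are continuous in $x\in[0,1]$. For fixed $x$ they are Lipschitz in $\lambda$ and constant for $\lambda\ge\bar\lambda$, with $a(x,0+)=1_{\{x=1\}}=1-b(x,0+)$. Writing $y=y(\lambda)$, for almost every $\lambda$ we have*
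$$\dot a=\frac{\psi(x)\sigma^2(y)}{2\psi(y)^3}\,1_{\{0<y<x\}},\qquad \dot b=-(1+r\lambda)\dot a.\tag{4}$$
*In the sense of distributions on $(0,1)$,*
$$u_\lambda''=\frac{2r}{\sigma^2}\big(u_\lambda-1_{\{I>\lambda\}}\big),\qquad a(\cdot,\infty)''=\frac{2r}{\sigma^2}\,a(\cdot,\infty).\tag{5}$$
*Here and below, an argument $\infty$ denotes the constant value for large $\lambda$.*

*Proof.* If $x\le y$, then $a=0$ and $b=1$. If $x>y$, then almost surely $H(\lambda)$ is the exit time from $(y,1)$, and $\{M\le\lambda\}$ is the event of exit at $1$.

Let $\chi$ solve the same equation as $\psi$, with $\chi(1)=1$ and $\chi'(1)=0$. Then $\psi\chi'-\psi'\chi=1$, and for $x\ge y$,
$$b=\frac{\psi(x)}{\psi(y)},\qquad a=\chi(x)-\chi(y)\frac{\psi(x)}{\psi(y)} .$$
For $0<y<x$ this gives
$$\partial_ya=-\frac{\psi(x)}{\psi(y)^2},\qquad \partial_yb=-\frac{\psi(x)\psi'(y)}{\psi(y)^2}.$$
Since $-\psi'(y)=1+r\lambda$ and $\dot y=-\sigma^2(y)/(2\psi(y))$, we obtain (4) and the statements preceding it.

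The function $u_\lambda$ equals $1$ on $[0,y]$ and solves $u''=2ru/\sigma^2$ on $(y,1)$. If $y>0$, its right derivative at $y$ is
$$\frac{\psi'(y)+1+r\lambda}{\psi(y)}=0.$$
So $u_\lambda''$ has no atom at $y$, which proves the first equation in (5). The second follows from the formula for $a$ with $y=0$. ∎

## 3. The value function

Let $V(x)=E_x[e^{-r|T|};A^+]$. Then $V=1$ on $D^+$ and $V=0$ on $D^-$. Define $\mathcal L_ig(x)=\frac12\sigma_i^2(x_i)\partial_i^2g(x)$ if $0<x_i<1$, and $\mathcal L_ig(x)=0$ otherwise.

**Proposition 6.** *The function $V$ is Lipschitz on $[0,1]^n$. The derivative $\partial_i^2V$ exists, and is bounded and continuous, on $\{x\in[0,1]^n:0<x_i<1\}$. On the whole cube,*
$$(r-\mathcal L_i)V=rf_i^+.\tag{6}$$

*Proof.* **Step 1: an integral formula.** Abbreviate $a_j=a_j(x_j,\lambda)$ and $b_j=b_j(x_j,\lambda)$. For $J\subseteq[n]$, let $Q_m^J$ be the coefficient of $z^m$ in $\prod_{j\in J}(b_j+za_j)$, with $Q^J_{-1}=0$. Put
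$$w_m^J=\sum_{j\in J}\dot a_j\,Q_{m-1}^{J\setminus\{j\}} .$$
For fixed $x$ this is nonnegative and bounded, and it vanishes for $\lambda\ge\max_j\bar\lambda_j$. Let $c^J$ be $1$ if at least $k$ of the $x_j$, $j\in J$, equal $1$, and $0$ otherwise. We claim that
$$F^J(x,\lambda):=E_x[e^{-rR^J};\Lambda^J\le\lambda]=c^J+\int_0^\lambda w_k^J(\mu)\,d\mu.\tag{7}$$

Indeed, $\Lambda^J=0$ exactly when $c^J=1$, and then $R^J=0$. On $\{0<\Lambda^J<\infty\}$ there is almost surely a unique $j\in J$ with $M_j=\Lambda^J$. For this $j$ we have $H_j(\Lambda^J)=\zeta_j$. Moreover
$$E_x[e^{-r\zeta_j};M_j\in d\mu]=\dot a_j(x_j,\mu)\,d\mu\quad\text{on }(0,\infty).$$
Given $X_j$, with $M_j=\mu$, the equality $M_j=\Lambda^J$ almost surely means that exactly $k-1$ of the other $M_l$, $l\in J$, are at most $\mu$. By independence, the other diffusions contribute the factor $Q_{k-1}^{J\setminus\{j\}}(\mu)$. Summing over $j$ proves (7).

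Write $V^J(x)=F^J(x,\infty)$, so that $V=V^{[n]}$.

**Step 2: isolating one coordinate.** Let $i\notin J$. The definitions and (4) give
$$w_k^{J\cup\{i\}}=\dot a_iQ_{k-1}^J+b_iw_k^J+a_iw_{k-1}^J,\qquad \dot Q_{k-1}^J=w_{k-1}^J-(1+r\lambda)w_k^J .$$
Eliminating $w_{k-1}^J$, we obtain
$$w_k^{J\cup\{i\}}=\frac{d}{d\lambda}\big(a_iQ_{k-1}^J\big)+u_{i,\lambda}(x_i)\,w_k^J.\tag{8}$$

By Lemma 5, $(a_iQ_{k-1}^J)(0+)$ is the indicator that $x_i=1$ and exactly $k-1$ of the $x_j$, $j\in J$, equal $1$. This indicator is $c^{J\cup\{i\}}-c^J$. Integrating (8) therefore gives
$$V^{J\cup\{i\}}(x)=c^J+a_i(x_i,\infty)\,Q_{k-1}^J(\infty)+\int_0^\infty u_{i,\lambda}(x_i)\,w_k^J(\lambda)\,d\lambda .$$

Only $a_i$ and $u_{i,\lambda}$ depend on $x_i$ here. Hence $V^{J\cup\{i\}}$ is continuous in $x_i\in[0,1]$. By (5), (7) and Fubini's theorem, with the other coordinates fixed,
$$\partial_i^2V^{J\cup\{i\}}(x)=\frac{2r}{\sigma_i^2(x_i)}\Big(V^{J\cup\{i\}}(x)-F^J\big(x,I_i(x_i)\big)\Big)\tag{9}$$
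as distributions in $x_i\in(0,1)$.

**Step 3: regularity.** The right side of (9) is bounded in absolute value by $B=2r/\min_{j,y}\sigma_j^2(y)$. A continuous function $[0,1]\to[0,1]$ whose second derivative is bounded by $B$ is $(1+B)$-Lipschitz. Since $J$ and $i$ were arbitrary, every $V^J$ is uniformly Lipschitz in each coordinate. It is therefore jointly Lipschitz.

Next write
$$F^J(x,\lambda)=V^J(x)-\int_\lambda^\infty w_k^J(\mu)\,d\mu .$$
By (4), for each $\delta>0$ the integrand is bounded uniformly in $x$ and $\mu\ge\delta$. It vanishes for $\mu\ge\max_j\bar\lambda_j$. At any given $x$, it is continuous in $x$ for all but finitely many $\mu$. By dominated convergence, $F^J$ is continuous on $[0,1]^n\times(0,\infty)$.

Thus the right side of (9) is continuous on $\{0<x_i<1\}$, and (9) holds classically. Take $J=[n]\setminus\{i\}$. Lemma 4 gives $F^J(x,I_i(x_i))=f_i^+(x)$, which proves (6) for $0<x_i<1$. If $x_i\in\{0,1\}$, then $T_i=0$ and $f_i^+=V$, so (6) holds there too. ∎

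## 4. Proof of Theorem 2(b)

**The case $r>0$.** Apply (F2) to the martingales
$$X_i(\eta_i),\qquad X_i(\eta_i)X_j(\eta_j)\ \ (i\ne j),\qquad X_i(\eta_i)^2-\int_0^{\eta_i\wedge\zeta_i}\sigma_i^2(X_i(s))\,ds .$$
It shows that the $X_i^C$ are bounded, continuous, mutually orthogonal martingales with
$$d\langle X_i^C\rangle=\sigma_i^2(X_i^C)\,1_{(0,1)}(X_i^C)\,dC_i .$$
Let $\rho=t\wedge\tau^C$. Since $ds=\sum_idC_i(s)$, Itô's formula gives, for $g$ smooth near the cube,
$$g(x)-E_x\big[e^{-r\rho}g(X^C(\rho))\big]=E_x\sum_i\int_0^\rho e^{-rs}(r-\mathcal L_i)g(X^C(s))\,dC_i(s).\tag{10}$$

Take a smooth probability density $\varphi$ with compact support in $(0,1)^n$, and set
$$V_\varepsilon(x)=\int V\big((1-\varepsilon)x+\varepsilon\xi\big)\varphi(\xi)\,d\xi .$$
This function is smooth near the cube. By Proposition 6, as $\varepsilon\downarrow0$ we have $V_\varepsilon\to V$ uniformly, and $\mathcal L_iV_\varepsilon\to\mathcal L_iV$ boundedly at every point of the cube. So (10) holds for $g=V$.

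Insert (6) and let $t\to\infty$. The values of $V$ on $D^\pm$ give
$$E_x\big[e^{-r|T|}-e^{-r\tau^C};A^+\big]=r\,E_x\sum_i\int_0^{\tau^C}e^{-rs}f_i^+(X^C(s))\,dC_i(s).$$
Dividing by $r$ proves (2).

**The case $r=0$.** Use superscripts to show the dependence on $r$. We claim that, almost surely under every $P_x$,
$$T_i^r\to T_i^0\quad\text{and}\quad1_{\{T_i^r=0\}}\to1_{\{T_i^0=0\}}\qquad\text{as }r\downarrow0.\tag{11}$$
By reflection it suffices to work on $A^+$. We may assume $x\notin D^+$, so that $0<\Lambda^0<\infty$.

Let $\kappa_r=\max_j|(\psi_j^r)'(0)|$, which tends to $1$. Convexity gives $1-y\le\psi_j^r(y)\le\kappa_r(1-y)$, and so
$$I_j^0\le I_j^r\le\kappa_rI_j^0 .$$
The finite positive $M_j^0$ are distinct. Hence the set $W$ of the $k$ indices with smallest $M_j^r$ is the same for all small $r\ge0$. For $i\in W$ we then have $T_i^r=\zeta_i$.

For $i\notin W$ we have
$$H_i^0(\Lambda^0/\kappa_r)\le T_i^r\le H_i^0(\kappa_r\Lambda^0),$$
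and $\Lambda^0$ equals the $k$-th smallest of the $M_j^0$, $j\ne i$. That order statistic is independent of $X_i$ and has no atoms in $(0,\infty)$. So almost surely $\Lambda^0$ is neither a jump point of the monotone function $H_i^0$ nor equal to $I_i^0(x_i)$. The first fact gives $T_i^r\to T_i^0$. By the second, $T_i^0=0$ implies $\Lambda^0<I_i^0(x_i)$, and then $T_i^r=0$ for small $r$. This proves (11).

By (11), $f_i^{\pm,r}\to f_i^{\pm,0}$ pointwise. Now let $r\downarrow0$ in (2). The random variables on both sides are dominated by the integrable variable $\tau^C+|\zeta|$, so (2) holds for $r=0$. ∎

## 5. Proof of Theorem 2(a)

Fix $r\ge0$. We construct an optimal strategy as an upper limit of discrete ones.

**Lemma 7.** *Let $(Z(t))_{t\ge0}$ be a continuous nondecreasing family of stopping points with $Z(0)=0$ and $|Z(t)|\to\infty$. Let $C(s)$ be the unique point in the range of $Z$ with $|C(s)|=s$. Then $C$ is a strategy.*

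*Proof.* Only the stopping property needs checking. For every $l_0\ge1$,
$$\{C(s)\le\eta\}=\bigcap_{l\ge l_0}\ \bigcup_{q\in\mathbb Q_+}\big\{Z(q)\le\eta+\mathbf 1/l,\ |Z(q)|\ge s\big\}.$$
A stopping point $S$ is $\mathcal F(\xi)$-measurable on $\{S\le\xi\}$. So the right side lies in $\mathcal F(\eta+\mathbf 1/l_0)$. Now apply (F1). ∎

**Lemma 8.** **(a)** *At every $x\notin D$ some index is eligible.*

**(b)** *Almost surely, for each $i$ there is an open set $U_i\subset(0,\infty)$ with $\inf U_i=T_i$, such that $i$ is ineligible at $X(\eta)$ whenever $\eta_i\in U_i$.*

*Proof.* (a) Choose $k^+$ indices with the smallest values of $I_j^+(x_j)$, and $k^-$ indices with the smallest values of $I_j^-(x_j)$. Since $k^++k^-=n+1$, some $i$ is chosen twice. If $x_i=0$, then $I_i^+(x_i)=\infty$, so fewer than $k$ coordinates are positive and $x\in D^-$. Likewise $x_i=1$ would give $x\in D^+$. So $0<x_i<1$, and $i$ is eligible.

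(b) On $A^+$ take
$$U_i=(\zeta_i,\infty)\cup\{s\in(0,\zeta_i):I_i(X_i(s))>\Lambda\}.$$
On the first part $X_i$ is absorbed. On the second part, the $k$ diffusions with $M_j\le\Lambda$ have smaller index than $X_i$, however long they have been run. Argue symmetrically on $A^-$. ∎

**Lemma 9.** *There is a strategy $C$ with $\tau^C\le|T|$ almost surely.*

*Proof.* Define a strategy $C^N$ as follows. At each multiple of $1/N$, it picks the least eligible index if the state is outside $D$, and index $1$ otherwise. It then runs that diffusion for time $1/N$. Let $\tau^N$ be its decision time.

If $l$ is an integer with $l/N\in U_i$, then $C_i^N(\tau^N)\le l/N$. Since $U_i$ is open with infimum $T_i$, each $\tau^N$ is finite and
$$\limsup_NC^N(\tau^N)\le T .$$

Put $Z(t)=\limsup_NC^N(t)$. Its coordinates are nondecreasing and $1$-Lipschitz, $Z(0)=0$, and $|Z(t)|\ge t$. For every $l_0$,
$$\{Z(t)\le\eta\}=\bigcap_{l\ge l_0}\bigcup_{N_0}\bigcap_{N\ge N_0}\{C^N(t)\le\eta+\mathbf 1/l\},$$
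so $Z(t)$ is a stopping point by (F1).

Let $t_0=\liminf_N\tau^N$. The inequality $C_i^N(t_0)\le C_i^N(\tau^N)+(t_0-\tau^N)^+$ gives $Z(t_0)\le T$. Along some subsequence, $\tau^N\to t_0$ and $C^N(\tau^N)$ converges to a point $\eta\le Z(t_0)$. Since $D$ is closed, $X(\eta)\in D$. By absorption, $X(Z(t_0))\in D$. The strategy obtained from $Z$ by Lemma 7 therefore decides by time $|Z(t_0)|\le|T|$. ∎

We can now prove Theorem 2(a). Adding the two identities (2) gives
$$E_x\Phi_r(\tau^C)\ge E_x\Phi_r(|T|)\tag{12}$$
for every strategy; this is trivial if $r=0$ and $E_x\tau^C=\infty$. By Lemma 9 the bound is attained. This proves existence and (3) ⇒ (1).

For (1) ⇒ (2), equality in (12) makes the right side of identity (2) vanish for both signs. By Lemma 4, $C$ follows the $r$-rule.

For (2) ⇒ (3), suppose that $C_i(t)>T_i$ for some $t<\tau^C$. The set of $s\le t$ with $C_i(s)\in U_i$ has $dC_i$-measure equal to the length of $U_i\cap[0,C_i(t)]$, which is positive. This contradicts the rule. Hence $\tau^C\le|T|$ and $C(\tau^C)\le T$. Since $\Phi_r$ is strictly increasing, (12) forces $\tau^C=|T|$, and so $C(\tau^C)=T$. ∎

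## 6. Proof of Theorem 3

Property 1 implies property 2, and property 2 implies property 3.

### Property 4 implies property 1

Suppose the diffusions are similar at $1$. Let $\hat\sigma$ be the common extension of the $\hat\sigma_i^+$, and let $\Psi$ solve $\frac12\hat\sigma^2\Psi''=r\Psi$ with $\Psi(0)=0$ and $\Psi'(0)=1$. For $0<y\le1$ and $v=(1-y)/\sigma_i(1)$, substitution gives
$$\psi_i(y)=\sigma_i(1)\Psi(v),\qquad I_i^+(y)=\int_0^v\frac{2\Psi(z)}{\hat\sigma^2(z)}\,dz .$$
So for every $r$, the index $I^+$ ranks the diffusions by $(1-x_i)/\sigma_i(1)$, with those absorbed at $0$ placed last. If $k=n$, the $+$ condition for eligibility always holds and no similarity is needed. The same reasoning applies to the sign $-$.

Under property 4, therefore, the rule does not depend on $r$. By Theorem 2(a), neither does $T$, up to null sets under each $P_x$.

For any strategy $C$, define positive measures on $[0,\infty)$ by
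$$\nu^\pm(G)=E_x\sum_i\int_0^{\tau^C}P_{X^C(s)}\big(s+|T|\in G,\ T_i=0,\ A^\pm\big)\,dC_i(s).$$
They do not depend on $r$. Identity (2) says that for every $r>0$,
$$\int_0^\infty e^{-rt}P_x(\tau^C>t,A^\pm)\,dt=\int_0^\infty e^{-rt}P_x(|T|>t,A^\pm)\,dt+\int e^{-rt}\,\nu^\pm(dt).$$
All three terms are finite. By uniqueness of Laplace transforms,
$$P_x(\tau^C>t,A^\pm)\,dt=P_x(|T|>t,A^\pm)\,dt+\nu^\pm(dt).$$
Hence $P_x(\tau^C>t,A^\pm)\ge P_x(|T|>t,A^\pm)$ for almost every $t$, and by right continuity for every $t$. Every strategy following the rule has decision time $|T|$, so it satisfies inequality (1).

### Property 3 implies property 4

By reflection it suffices to assume $k<n$ and prove similarity at $1$. Superscripts $0$ and $r$ again show the discount rate. Property 3 and Theorem 2(a) give $T^0=T^r$ almost surely, for every $x\in(0,1)^n$.

Fix $i\ne j$. We first show that no $p,q\in(0,1)$ satisfy
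$$I_i^0(p)<I_j^0(q)\quad\text{and}\quad I_i^r(p)>I_j^r(q).\tag{13}$$
Suppose they do. Start $X_i$ at $p$ and $X_j$ at $q$. Start $k-1$ other diffusions so near $1$ that their indices, for both rates, are smaller than all four numbers in (13). Start the remaining $n-k-1$ at $1/2$.

For any $\delta>0$, the following event has positive probability: the last group is absorbed at $0$, and the other $k+1$ diffusions reach $1$ without falling $\delta$ below their starting points. Take $\delta$ small. On this event $\Lambda^0=M_i^0$, so $T_i^0=\zeta_i$. But $\Lambda^r=M_j^r<M_i^r<\infty$, so $T_i^r<\zeta_i$. This contradicts $T^0=T^r$.

It follows that
$$I_i^0(p)=I_j^0(q)\ \Longrightarrow\ I_i^r(p)=I_j^r(q)\qquad(p,q\in(0,1)).\tag{14}$$
Indeed, if $I_i^r(p)>I_j^r(q)$, a small increase of $p$ produces (13). The other case is symmetric.

Let $\lambda_0=\min\{I_i^0(0+),I_j^0(0+)\}$. For $l\in\{i,j\}$ and $0<\lambda<\lambda_0$, define $d_l=d_l(\lambda)\in(0,1)$ by $I_l^0(1-d_l)=\lambda$. Since $\psi_l^0(y)=1-y$,
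$$2d_l\dot d_l=\sigma_l^2(1-d_l).\tag{15}$$
By (14), the function $K(\lambda)=I_l^r(1-d_l(\lambda))$ is the same for $l=i$ and $l=j$. Differentiating twice, using (15) and $-(\psi_l^r)'=1+rI_l^r$, we get
$$\dot K=\frac{\psi_l^r(1-d_l)}{d_l},\qquad \ddot K=(1+rK-\dot K)\,\frac{\dot d_l}{d_l}.$$
Strict convexity of $\psi_l^r$ and $\psi_l^r(1)=0$ give
$$1+rK-\dot K=-(\psi_l^r)'(1-d_l)-\frac{\psi_l^r(1-d_l)}{d_l}>0 .$$
Hence $\dot d_i/d_i=\dot d_j/d_j$, and so $d_j=c\,d_i$ for a constant $c>0$. By (15),
$$\sigma_j(1-d_j)=c\,\sigma_i(1-d_i).$$

Letting $\lambda\downarrow0$ shows that $c=\sigma_j(1)/\sigma_i(1)$. Thus $\hat\sigma_i^+(v)=\hat\sigma_j^+(v)$ at $v=d_i/\sigma_i(1)=d_j/\sigma_j(1)$. As $\lambda\uparrow\lambda_0$, at least one of $d_i,d_j$ tends to $1$. So $v$ sweeps out the interior of the common domain, and continuity covers its endpoints. ∎

## 7. Proof of Theorem 1

Let the $\sigma_i$ be equal. For $x\notin D$ and any $r$, an index $i$ is eligible exactly when $x_i$ equals the $k$-th largest coordinate of $x$. Theorems 2 and 3 therefore give the existence of $C^*$ and inequality (1). They also show that every strategy of minimal mean follows the rule. It remains to prove uniqueness.

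Let $C$ and $C'$ both follow the rule. Both decide at time $\tau=|T|$, and $C(\tau)=C'(\tau)=T$. For rational $q\ge0$, consider the path of stopping points
$$Z(s)=C'(s\wedge q)\vee C\big((s-q)^+\big).$$
It passes through $T$: at $s=\tau$ if $q\ge\tau$, and at $s=q+\tau$ otherwise. The strategy obtained from it by Lemma 7 thus decides by time $|T|$. By (12) and Theorem 2(a), that strategy follows the rule and decides exactly at $T$.

Let $\Gamma_i$ be the closed random set of all $\eta$ for which $X_i(\eta_i)$ equals the $k$-th largest coordinate of $X(\eta)$. We claim that almost surely, for all $i$ and all $s,q<\tau$,
$$s\in\operatorname{supp}dC_i\ \text{ and }\ C_i(s)>C_i'(q)\quad\Longrightarrow\quad C(s)\vee C'(q)\in\Gamma_i.\tag{16}$$
Let $q$ be rational. Near $s$, the path $s'\mapsto C(s')\vee C'(q)$ stays below $T$, and its $i$-th coordinate is nonconstant in every neighbourhood of $s$. By the rule, it meets $\Gamma_i$ at times $s'$ arbitrarily near $s$. Closedness of $\Gamma_i$ gives (16) for rational $q$, and then for all $q$. The same statement holds with $C$ and $C'$ exchanged.

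Suppose $C(t)\ne C'(t)$ for some $t<\tau$. The two vectors have the same sum, so $C_i(t)>C_i'(t)$ and $C_j'(t)>C_j(t)$ for some $i,j$. Take any
$$\alpha\in(C_i'(t),C_i(t)),\qquad\beta\in(C_j(t),C_j'(t)).$$
Let $s<t$ be the first time at which $C_i=\alpha$, and $q<t$ the first time at which $C_j'=\beta$. Both versions of (16) apply, so $C(s)\vee C'(q)\in\Gamma_i\cap\Gamma_j$. This says that $X_i(\alpha)=X_j(\beta)$.

Varying $\alpha$, we find that $X_i$ is constant on a nonempty open subinterval of $[0,\zeta_i]$. This has probability zero, because $\sigma_i>0$. Hence $C=C'$ on $[0,\tau]$. ∎

### The optimal mean

Suppose the diffusions are identically distributed and all start at $p\in(0,1)$. Let $g(y)$ be the mean absorption time from $y$. Let $L$ be the $k$-th largest of the $n$ path minima, and $U$ the $k$-th largest of the $n$ path maxima.

On $A^+$, the allocation $T$ leaves $n-k$ diffusions at $L$ and the rest at $1$, and $U=1$. On $A^-$, it leaves $k-1$ diffusions at $U$ and the rest at $0$, and $L=0$. Apply (F2) to the martingales $g(X_i(\eta_i))+\eta_i\wedge\zeta_i$, which are dominated by an integrable variable, and stop at the decision time. This gives
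$$E\,\tau^{C^*}=n\,g(p)-(n-k)\,E\,g(L)-(k-1)\,E\,g(U).$$

For standard Brownian motions started at $1/2$, we have $g(y)=y(1-y)$. A path minimum exceeds $y\in(0,1/2)$ with probability $q=(\frac12-y)/(1-y)$, and then $g(y)=(1-2q)/(4(1-q)^2)$. For the majority of $n=2m+1$ such motions, with $m\ge1$, we obtain
$$E\,\tau^{C^*}=\frac n4-\frac{m\,n!}{2\,(m!)^2}\int_0^{1/2}(1-2q)\,q^m(1-q)^{m-2}\,dq .$$
For $n=3$ this equals $3\log2-\frac32$, in agreement with the formula in [8, Remark 2.4].
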